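\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\UU}{\mathcal U}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\h}{\boldsymbol h}

\begin{document}

\title{Hyperbolic components of cubic Newton maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Roesch, Wang and Yin on cubic
Newton maps:

$\bullet$ In the sphere of maps with labelled roots, every hyperbolic
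component is a Jordan domain;

$\bullet$ Every admissible Head's angle is realized, and each fiber of the
Head's angle map is a point or a closed disk minus a boundary point.

The proof uses a single invariant Jordan curve, the argument principle and
a length--area estimate in the parameter plane. It needs no rigidity theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a cubic polynomial with simple roots. Its \emph{Newton map}
$z-P(z)/P'(z)$ is a rational map of degree three. The roots are
super-attracting fixed points, $\infty$ is a repelling fixed point, and
one critical point is free. After an affine change of variable the roots are
$$b_1=-\la-\tfrac12,\qquad b_2=\la-\tfrac12,\qquad b_3=1,$$
and the map, its free critical point and its free critical value are
$$N_\la(z)=\frac{2z^3-A+1}{3z^2-A},\qquad c=0,\qquad v_\la=1-\frac1A,
\qquad\text{where } A=\la^2+\tfrac34 .$$
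The parameter ranges over $\mathcal X=\Ch\setminus\{0,\pm\frac32\}$, with
$\la=\infty$ standing for the configuration in which $b_3$ is the midpoint
of $b_1$ and $b_2$. Relabelling the roots gives a group $\mathcal G$ of six
M\"obius maps, and the moduli space is $\mathcal M_3=\mathcal X/\mathcal G$.

\subsection{What is known}
Three lines of work are relevant here.

\vspace{4pt}
{\it Dynamical plane:} Head \cite{He} studied how the immediate basins of the
roots touch. Tan Lei \cite{Tan} described the post-critically finite maps as
matings and captures, and conjectured the corresponding picture of
$\mathcal M_3$. Roesch \cite{Ro08} proved local connectivity for most of the
Julia sets, and Aspenberg and Roesch \cite{AR} constructed further matings.

\vspace{4pt}
{\it Parapuzzles:} The puzzle method is due to Branner and Hubbard \cite{BH}
and to Yoccoz \cite{Hu}. Shishikura showed how holomorphic motions carry its
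estimates to the parameter plane, see \cite{Ro00}. Faught \cite{F} and Roesch
\cite{Ro07} used parapuzzles to study hyperbolic components of polynomials
with a fixed critical point.

\vspace{4pt}
{\it The space $\mathcal M_3$:} Roesch obtained part of Theorem \ref{A} below
by parapuzzles in her thesis, and announced the result in \cite{Ro99}.
Complete proofs of Theorems \ref{A} and \ref{B} were given by Roesch, Wang
and Yin \cite{RWY}. They rely on the articulated rays and the Jordan curve
theorem of \cite{Ro08}, on theorems of Ma\~n\'e and Thurston, and on a
rigidity theorem. The last is proved with the enhanced nest, complex bounds,
the zero area of Julia sets and a criterion for quasiconformality.

\subsection{Main results}
Let $B^\e_\la$ be the immediate basin of $b_\e$, let $R^\e_\la(t)$ be its
internal ray of angle $t$, and put
$\HH^\e=\{\la\in\mathcal X;\ c\in B^\e_\la\}$ for $\e=1,2,3$. These three sets
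lie over the unbounded hyperbolic component $\HH$ of $\mathcal M_3$.

\begin{thm}[Roesch--Wang--Yin]\label{A}
1. Each $\partial\HH^\e$ is a Jordan curve in $\Ch$ passing through exactly
two punctures. Thus in $\mathcal X$ it consists of two open Jordan arcs, each
of which projects onto $\partial\HH$.

2. Every hyperbolic component of $\mathcal M_3$ other than $\HH$ is bounded
by a Jordan curve.
\end{thm}

Put $\la_*=\sqrt3i/2$, which is the equilateral configuration, and
$$\Omega=\{\la;\ |\la\pm\tfrac12|<1,\ {\rm Im}\,\la>0\},\qquad
\Omega_0=\Omega\setminus(\HH^1\cup\HH^2).$$
The set $\Omega_0\cup\{\la_*\}$ is a copy of $\mathcal M_3\setminus\HH$, see
Section \ref{s2}. For $\la$ in this set, let $\Theta_\la$ consist of the
$t\in(0,1]$ for which $R^1_\la(t)$ and $R^2_\la(-t)$ land together. The
\emph{Head's angle} is $\h(\la)=\inf\Theta_\la$. It belongs to
$$\Xi=\{t\in(0,\tfrac12];\ 2^kt\in[t,1] \bmod 1\text{ for all }k\ge0\}.$$

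\begin{thm}[Roesch--Wang--Yin]\label{B}
The map $\h:\mathcal M_3\setminus\HH\to\Xi$ is onto. Its fiber over $t$ is
homeomorphic to $\ov\D\setminus\{1\}$ if $t$ is periodic under doubling, and
is one point otherwise. It is discontinuous exactly where its value is dyadic
and less than $\frac12$.
\end{thm}

\begin{rmk}
These are Theorems 1.2--1.4 of \cite{RWY}, with two changes of wording.
First, \cite{RWY} calls $\partial\HH$ a Jordan arc. What is proved there
(Theorem 9.3) is the statement above, and the arc has to be taken in
$\mathcal X$: its projection to $\mathcal M_3$ touches itself, at the points
found in Proposition \ref{contact}. Second, $\h$ is continuous at $\la_*$,
although $\h(\la_*)=\frac12$ is dyadic.
\end{rmk}

Our proof is a parapuzzle argument reduced to three steps.

(i) Four internal rays form an invariant Jordan curve for \emph{every}
$\la\in\Omega$. So one puzzle, indexed by binary words, serves for all
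parameters. The Head's angle plays no part in its construction.

(ii) The argument principle bounds the valence of
$\la\mapsto N_\la^{n-1}(v_\la)$ on a parameter piece of depth $n$ by
$2^{\kappa}$, where $\kappa$ counts the self-overlaps of its word.

(iii) Along a non-periodic word, $\sum2^{-\kappa}$ diverges. Since $\Omega$
has finite area, the pieces shrink to a point.

The count behind (iii) is the argument of Branner, Hubbard and Yoccoz that an
annulus has two children \cite{BH,Hu}. We apply it to words, where it
concerns the failure function of \cite{KMP}. Step (ii) takes the place of
Shishikura's transfer of moduli. It requires no knowledge of the topology of
the parameter pieces and no estimate of moduli in the dynamical plane. The
four rays in (i) are familiar from \cite{He,Tan,Ro08}. From \cite{RWY} we take
the normalization and the device of showing that an impression is countable,
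hence a point. No result of \cite{RWY} is assumed.

\subsection{Organization of the paper}
Section \ref{s2} constructs the invariant curve and Section \ref{s3} the
puzzle. Section \ref{s4} contains steps (ii) and (iii). Section \ref{s5}
deals with dyadic and periodic angles and proves the first part of Theorem
\ref{A}. Section \ref{s6} proves the second part, and Section \ref{s7} proves
Theorem \ref{B}.

\subsection{Notations and standard tools}
We write $\D_r=\{|\zeta|<r\}$ and $\D=\D_1$, and often omit the subscript
$\la$. Besides textbook material \cite{M} and elementary quasiconformal
surgery \cite{DH}, we use the following results.

\vspace{3pt}
(a) A periodic internal ray lands at a repelling or parabolic point. In the
repelling case the closed ray moves holomorphically when the map is perturbed
near the orbit of the ray \cite{DH,M}.

(b) A holomorphic motion of a set extends to its closure \cite{MSS}. Over a
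disk it extends to $\Ch$ \cite{Sl}.

(c) A cubic rational map has at most four non-repelling cycles \cite{Sh}.

(d) $\Xi\cup\{0\}$ is a Cantor set. The left ends of its gaps are the dyadic
elements of $\Xi\setminus\{\frac12\}$, and the right ends are the periodic
elements of $\Xi$ \cite[Proposition 2.16, Lemma 2.24]{Tan}.

(e) For $\la\in\Omega_0$ one has $\h(\la)\in\Xi$, and $t\in\Theta_\la$ if and
only if $2^kt\in[\h(\la),1]\bmod1$ for all $k\ge0$
\cite{He,Tan}, \cite[Lemma 3.15, Corollary 7.11]{Ro08}.

\vspace{3pt}
\noindent Statement (e) is used only in Section \ref{s7}.

\section{Fundamental domain and the invariant curve}\label{s2}

In this section we recall the parameterization of $\HH^\e$ and construct the
curve on which the puzzle is based.

\subsection{The fundamental domain}
The set $\Omega$ consists of the triangles $b_1b_2b_3$ of a given orientation
in which $b_1b_2$ is strictly the shortest side. So every $\mathcal G$-orbit
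meets $\ov\Omega$, and none meets $\Omega\cup\{\la_*\}$ twice. As $\la\to0$,
the map $N_\la$ converges away from $-\frac12$ to the quadratic map $N_0$
given by
\begin{equation}\label{N0}
N_0(z)+\tfrac12=\frac{2(\frac14-z)}{3(\frac12-z)}\,\big(z+\tfrac12\big).
\end{equation}
The $N_0$-orbit of $c$ decreases to $-\frac12$ without reaching it.

The \emph{center} of $\HH^\e$ is the parameter with $c=b_\e$. For any other
$\la$, let $\psi^\e_\la:\D_{\rho}\to B^\e_\la$ be the inverse B\"ottcher map on
its maximal disk, so that $N\psi^\e(\zeta)=\psi^\e(\zeta^2)$. The radius
$\rho=\rho_\e(\la)$ is lower semi-continuous. If $\la\notin\HH^\e$, then
$\rho=1$ and $\psi^\e$ is onto. If $\la\in\HH^\e$, then $\rho<1$ and
$c\in\partial\psi^\e(\D_\rho)$, see \cite[\S9]{M}. In that case
$$v_\la=\psi^\e_\la(\Psi_\e(\la)),\qquad |\Psi_\e|=\rho_\e^2,$$
with $\Psi_\e$ holomorphic. Note that $v\in B^\e$ implies $c\in B^\e$, since
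otherwise $N$ would have degree at least four.

\begin{lem}\label{param}
The set $\HH^\e$ is a hyperbolic component, and $\Psi_\e$ is the fourth power
of a conformal map $\HH^\e\to\D$. The two sides of $\Omega$ ending at
$-\frac12$ are adjacent radii of $\HH^1$ lying over $[0,1)$, and
$\Psi_1:\HH^1\cap\Omega\to\D\setminus[0,1)$ is a conformal isomorphism.
Moreover $\HH^1$ lies in the left half-plane, $\HH^2$ is its mirror image
under $\la\mapsto-\bar\la$, and $\HH^3\cap\Omega=\emptyset$.
\end{lem}

\begin{proof}
By structural stability $\HH^\e$ is a union of hyperbolic components. By
symmetry take $\e=3$. From $N(z)-1=(z-1)^2(2z+1)/(3z^2-A)$ and $v-1=-1/A$ we
get $\Psi_3\sim3/A^2$ as $\la\to\infty$. So $\Psi_3$ has a single zero, of
order four, at the center.

The map $\Psi_3:\HH^3\to\D$ is proper. Indeed, at a boundary point of $\HH^3$
the limit map has no further critical point in the immediate basin of $b_3$,
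so $\rho_3\to1$ by semi-continuity. At the puncture $0$ the limit map is
$N_0$. At $\pm\frac32$ it is $(z^2+1)/2z$, once the two colliding roots are
placed at $\pm1$.

Deforming $N_\la$ by $\zeta\mapsto\zeta|\zeta|^\tau$ in the B\"ottcher
coordinate gives a holomorphic curve $\la(\tau)$ with
$\Psi_3(\la(\tau))=\Psi_3(\la)|\Psi_3(\la)|^\tau$. So the center is the only
critical point of $\Psi_3$, and the first assertion follows.

If $A>3$, then $z<N(z)<1$ on $[0,1)$. If $A<0$, then $v>1$ and $1<N(z)<z$ on
$(1,\infty)$. So the four half-lines given by $A>3$ and $A<0$ lie in $\HH^3$.
On them $\Psi_3$ is real, nonzero, and positive near $\infty$. Hence they are
the radii over $(0,1)$. They consist of the collinear configurations with
$b_3$ in the middle, and of the isosceles ones with apex $b_3$ and apex angle
larger than $\pi/3$. The sides of $\Omega$ have the same description with
$b_1$ or $b_2$ in place of $b_3$. Thus $\HH^1$ meets $\partial\Omega$ in two
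perpendicular radii, and $\HH^3$ misses $\partial\Omega$, hence $\Omega$.

Finally, complex conjugation carries $N_\la$ to $N_{-\bar\la}$ and exchanges
$b_1$ with $b_2$. For imaginary $\la$ the critical orbit is real, so
$\la\notin\HH^1$.
\end{proof}

From now on $\Psi_1^{-1}$ denotes the branch with values in $\Omega$.

\subsection{The invariant curve}
Let $\la\in\Omega$. By Lemma \ref{param}, $v$ is not of the form $\psi^\e(r)$
with $r\ge0$. So the rays $R^\e(0)$ and $R^\e(\frac12)$ can be continued
indefinitely by pulling back. The first lands at $\infty$, the second at one
of the simple poles $\pm\sqrt{A/3}$, and their closures move holomorphically
over $\Omega$. Put
$$\Delta=\ov{R^1(0)}\cup\ov{R^2(0)},\qquad
\Delta'=\ov{R^1(\tfrac12)}\cup\ov{R^2(\tfrac12)},\qquad
\Gamma=\Delta\cup\Delta' .$$

\begin{fact}\label{curve}
$\Gamma$ is a Jordan curve. One of its faces, $F_0$, contains $b_3$, the ray
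$R^3(0)$, and the points $\psi^1(re^{2\pi it})$, $\psi^2(re^{-2\pi it})$ with
$r>0$ and $0<t<\frac12$. The other, $F_1$, contains those with $\frac12<t<1$.
The map $N$ is injective on $F_1$ and $N(F_1)\supset\Ch\setminus\Delta$. In
particular $c\in F_0$.
\end{fact}

\begin{proof}
By continuity it is enough to check the topological statements for imaginary
$\la$. Then the poles are real and lie in $(-1,1)$, the basin $B^1$ lies in
the lower half-plane, and $B^2$ is its mirror image. So the two rays of angle
$\frac12$ land at the same pole $p$. Orient $\Gamma$ from $p$ through $b_1$ to
$\infty$. The face on its left contains $(p,+\infty)\ni b_3$ and the stated
angles.

Since $N(\Gamma)=\Delta$ is an arc, all points of $\Ch\setminus\Delta$ have
the same number of preimages in $F_1$. This number is one, because
$b_3\in F_0$ is a double preimage of itself.
\end{proof}

\begin{fact}\label{sides}
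Let $\la_k\in\Omega$ tend to $\la\in\Omega\cup\{\la_*\}$, and let $z_k$ tend
to $z\in\Delta_\la\setminus\{b_1,b_2\}$. For large $k$, the points $z_k$ and
$N_{\la_k}(z_k)$ do not lie in different faces.
\end{fact}

\begin{proof}
By (a), $\Delta$ moves continuously near $\la$, also when $\la=\la_*$. The
map $N$ sends the oriented arc $\Delta$ onto itself and is injective near $z$
and near $N(z)$. So near these points it preserves each side of $\Delta$, and
no other part of $N^{-1}(\Delta)\supset\Gamma$ comes close to them.
\end{proof}

For dyadic $t$, let $z^1_t(\la)$ be the landing point of $R^1_\la(t)$ when
$\la\in\Omega\setminus\HH^1$, and $z^2_t(\la)$ that of $R^2_\la(-t)$ when
$\la\in\Omega\setminus\HH^2$. These points are iterated preimages of $\infty$.

\begin{fact}\label{dyadic}
The function $z^1_t$ is continuous, and
$\psi^1_{\la_k}(r_ke^{2\pi it})\to z^1_t(\la)$ whenever $\la_k\to\la$,
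$r_k\to1$ and $r_k<\rho_1(\la_k)$. If the orbit of $z^1_t$ avoids $c$, then no
other dyadic ray of $B^1$ lands at $z^1_t$. The same holds for $B^2$.
\end{fact}

\begin{proof}
Some iterate $N^j$ maps the ray to $R^1(0)$. The tails of $R^1(0)$ are small,
locally uniformly in $\la\in\Omega$, hence so are the tails of its lifts. If
$N^j$ is injective near $z^1_t$, only one lift ends there.
\end{proof}

\subsection{Lifting arcs}
Let $\gamma$ be an arc from $b_1$ to $b_2$ that otherwise avoids
$\Delta\cup\ov{R^3(0)}$. Let $U$ be the component of
$\Ch\setminus(\gamma\cup\Delta)$ not containing $b_3$. It lies along the
$F_1$-side of $\Delta$, so at $b_1$ it contains the angles larger than that of
$\gamma$. We say that the points of $U$ are \emph{above} $\gamma$.

\begin{lem}\label{lift}
The arc $\gamma$ has a lift joining $b_1$ to $b_2$ through $F_0$ if and only
if $v$ is not above $\gamma$.
\end{lem}

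\begin{proof}
If $v\notin U$, then $U$ contains no critical value. Now $N$ maps the
$F_0$-side of $\Delta'$ to the $F_1$-side of $\Delta$. The corresponding
inverse branch on $U$ has values in $F_0$, extends to $\ov U$, and sends
$\Delta$ to $\Delta'$. It sends $\gamma$ to the required lift.

Conversely, such a lift and $\Delta'$ bound a Jordan domain $V\subset F_0$,
and $N:\partial V\to\partial U$ is a homeomorphism. The point $b_3$ is not in
$V$, since $R^3(0)$ joins it to $\infty\notin\ov V$, and its other preimage is
in $F_1$. By the argument principle $N:V\to U$ is conformal. Each point of $U$
therefore has two non-critical preimages, one in $V$ and one in $F_1$. So
$v\notin U$.
\end{proof}

\section{The binary puzzle}\label{s3}

In this section we define the dynamical and parameter pieces, and show that
they nest compactly.

\subsection{The pieces}
Let $\Omega'=\{\la\in\Omega;\ \rho_1,\rho_2>\frac12\}$. This is $\Omega$ with
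two corners cut off, so it is a topological disk. For $\la\in\Omega'$ put
$$X_\la=\Gamma\cup R^3(0)\cup\bigcup_{\e}\psi^\e(\ov\D_{1/2}),\qquad
D_a(\la)=F_a\setminus X_\la\quad(a=0,1).$$
The set $X_\la$ is forward invariant, and each of its points is attracted to a
root or mapped to $\infty$. The sets $D_0,D_1\subset\C$ are simply connected
domains with locally connected boundaries. By (b), the holomorphic motion of
$X_\la$ extends to a motion $\chi_\la$ of $\Ch$ over $\Omega'$.

For a binary word $w=w_1\cdots w_n$ define
$$Q_w(\la)=\{z;\ N^{j-1}(z)\in D_{w_j}\text{ for }1\le j\le n\},\qquad
\QQ_w=\{\la\in\Omega';\ v_\la\in Q_w(\la)\}.$$
We say that the \emph{itinerary} of a point of $Q_w$ begins with $w$. The
components of the sets $Q_w$ are the \emph{pieces of depth $n$}. They are the
components of $\Ch\setminus N^{-(n-1)}(X)$. A piece contains no critical value
except possibly $v$. By induction every piece is simply connected, and for
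$n\ge2$ it is mapped onto a piece of depth $n-1$, with degree two if it
contains $c$ and degree one otherwise. For $\la\in\QQ_w$, no critical value of
$N^{n-1}$ lies on $\partial X$. So the pieces of depth $n$ move continuously,
locally over $\QQ_w$, and their degrees are locally constant.

Let $I_w\subset(0,1)$ be the open dyadic interval with initial digits $w$, and put
$$r_n=2^{-2^{1-n}},\qquad S_w=\{re^{2\pi it};\ r_n<r<1,\ t\in I_w\}.$$
By Fact \ref{curve}, a point $\psi^1(\zeta)$ or $\psi^2(\bar\zeta)$ is in $Q_w$
exactly when $\zeta\in S_w$. If $\rho_1,\rho_2>r_n$, let $P^1_w(\la)$ and
$P^2_w(\la)$ be the pieces containing these two connected sets of points. Then
$N(P^\e_{aw})=P^\e_w$. As $|\Psi_\e|=\rho_\e^2$, we have
$\rho_1,\rho_2>r_{n+1}$ on $\QQ_w$.

The \emph{parameter piece} $\PP_w$ is the component of the open set $\QQ_w$
containing $\Psi_1^{-1}(S_w)$. Clearly $\PP_{wa}\subset\PP_w$. We have
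$$v_\la\in P^1_w(\la)\qquad\text{for all }\la\in\PP_w,$$
because this holds on $\Psi_1^{-1}(S_w)$ and the pieces move continuously.

\begin{lem}\label{compact}
1. If $w$ contains the block $10$, then $\QQ_w\Subset\Omega'$.

2. Let $L\subset\Omega'$ be compact and let $a'\ne a''$. The closure of
$\{(\la,z);\ \la\in L,\ z\in Q_{aa'a''}(\la)\}$ is contained in
$\{(\la,z);\ z\in D_a(\la)\}$.

Consequently $\PP_{wa'a''}\Subset\PP_w$ if $w$ contains $10$ and $a'\neq a''$.
\end{lem}

\begin{proof}
1. On $\QQ_w$ we have $\rho_1,\rho_2>r_2>\frac12$. So we need only exclude that
$\la\in\QQ_w$ tends to a point of $\partial\Omega$. The limit is not in
$\HH^1\cup\HH^2$, because the closure of $S_w$ misses $[0,1)$. It is not
$\la_*$, by Fact \ref{sides}, because each $N^j(v)$ would tend to $\infty$.

Suppose $\la\to0$. In the coordinate $u=(z-b_1)/(z-b_2)$, the map $N$
converges to $u^2$ away from $u=1$. By \eqref{N0}, each $N^j(v)$ tends to
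$u=1$. By (a), the closed rays $R^1(t)$ and $R^2(-t)$ with
$t\in\{\frac13,\frac67\}$ form a Jordan curve close to the two half-lines
$\arg u=2\pi t$. The set $Y=F_1\cap N^{-1}(F_0)$ is connected by Fact
\ref{curve}. It misses this curve, as the expansions of $\frac13$ and
$\frac67$ begin with $01$ and $11$, and it contains
$\psi^1(\frac12e^{4\pi i/3})$. So $Y$ stays away from $u=1$. But
$N^j(v)\in Y$ for some $j$ determined by $w$, a contradiction.

2. Let $(\la_k,z_k)\to(\la,z)$ with $z_k\in Q_{aa'a''}(\la_k)$, and suppose
$z\in X_\la$. Neither $z$ nor $N(z)$ lies in one of the three closed disks,
since these are mapped into their interiors. If $z\in R^3(0)$, then
$a'=a''=0$. If $z\in\Gamma$, then Fact \ref{sides} applied to $N(z_k)$ gives
$a'=a''$.
\end{proof}

\subsection{Bridges}
Call a word $u$ a \emph{bridge} for $\la$ if $P^1_u(\la)=P^2_u(\la)$. Write
$|u|$ for the length of $u$ and $w|k$ for the prefix of $w$ of length $k$.
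Words of equal length are ordered lexicographically.

\begin{lem}\label{bridge}
Let $\la\in\PP_w$ and $|u|\le|w|$. Then $u$ is a bridge if and only if every
suffix of $u$ of the form $0u'$ satisfies $u'\ge w|k$, where $k=|u'|$.
\end{lem}

\begin{proof}
Words of length one are bridges. If $au$ is a bridge, so is $u$. Let $u$ be a
bridge of length $k<|w|$, with piece $P$. Then $1u$ is a bridge, since $F_1$
contains only one preimage of $P$. It remains to show that $0u$ is a bridge
exactly when $u\ge w|k$.

If $u=w|k$, then $v\in P$. The piece containing $c$ is then the only preimage
of $P$ in $F_0$, so $0u$ is a bridge. Otherwise $v\notin P$, and the preimages
of $P$ are mapped conformally. Join $b_1$ to $b_2$ by an arc $\gamma$ that
follows a ray into $P$, crosses $P$, and leaves along a ray. Then $0u$ is a
bridge exactly when $\gamma$ has a lift from $b_1$ to $b_2$ through $F_0$,
that is, when $v$ is not above $\gamma$. A ray segment followed by a path in
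$P^1_{w|k}$ joins $b_1$ to $v$ without meeting $\gamma\cup\Delta$ again. So $v$
is above $\gamma$ exactly when $w|k>u$.
\end{proof}

\section{Shrinking of the parameter pieces}\label{s4}

The purpose of this section is to prove the following theorem.

\begin{thm}\label{shrink}
Let $s=s_1s_2\cdots$ be a binary sequence that is neither periodic nor
eventually constant. Then $\bigcap_n\ov{\PP_{s|n}}$ is a single point.
\end{thm}

A \emph{border} of a word $w$ is a nonempty proper suffix that is also a
prefix. Let $\kappa(w)$ be the number of borders of $w$, and put
$f_n(\la)=N_\la^{n-1}(v_\la)$.

\subsection{Counting parameters}

\begin{lem}\label{zeros}
Let $w$ be a word of length $n$ containing $10$. For $\la\in\PP_w$, let
$Z(\la)$ consist of $d$ points of $P^1_w(\la)$, counted with multiplicity,
whose symmetric functions are holomorphic in $\la$. Assume that the spherical
distance from $N^{n-1}(Z(\la))$ to $X_\la$ has a positive lower bound. Then
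$\prod_{z\in Z(\la)}(v_\la-z)$ has exactly $d$ zeros in $\PP_w$.
\end{lem}

\begin{proof}
Fix $\zeta\in S_w$ with $|\zeta|<r_{n+1}$. The point $y(\la)=\psi^1_\la(\zeta)$
satisfies the hypotheses with $d=1$. The equation $v=y$ means that
$\la\in\HH^1$ and $\Psi_1(\la)=\zeta$. So $v-y$ has one zero, and it is simple.
By the argument principle, it suffices to show that
$$G(\la)=\prod_{z\in Z(\la)}\frac{v-z}{v-y}$$
has a continuous logarithm outside a compact subset of $\PP_w$.

Recall that $\PP_w\Subset\Omega'$. At a point of $\partial\PP_w$ we have
$f_n\in\partial D_{w_n}$. So $v,\dots,N^{n-2}(v)$ are not roots. They also
differ from $c$, since $c$ is attracted to a root or eventually mapped to
$\infty$, and hence is not periodic. By compactness, for $\la$ near
$\partial\PP_w$ the map $N^{n-1}$ is injective on a disk of fixed radius about
$v$, and the image contains a spherical disk of fixed radius about $f_n(\la)$.

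For such $\la\in\PP_w$, push $f_n(\la)$ to a nearby point of
$\partial D_{w_n}(\la)$, continuously in $\la$. To do so, use the radial
projection in a Riemann coordinate of $D_{w_n}$ at the base parameter, and
transport it by $\chi_\la$. Let $e(\la)$ be the preimage of the new point
under $N^{n-1}$ that is close to $v$. Then $e$ is continuous,
$e(\la)\notin P^1_w(\la)$, and $e-v\to0$ as $\la\to\partial\PP_w$. Meanwhile
$v$ stays a definite distance from $y$ and from $Z$, by hypothesis. Hence
$$G=(1+o(1))\prod_{z\in Z}\frac{z-e}{y-e}
=(1+o(1))\exp\sum_{z\in Z}\int_y^z\frac{d\xi}{\xi-e}.$$
The integrals are taken in the simply connected domain $P^1_w(\la)$, which
omits $e$. So their sum is well defined and continuous in $\la$.
\end{proof}

\begin{cor}\label{valence}
Let $w$ be as above. Let $x$ be holomorphic near $\ov{\PP_w}$, with
$x(\la)\notin X_\la$ on $\ov{\PP_w}$. Then $f_n=x$ has at most $2^{\kappa(w)}$
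solutions in $\PP_w$.
\end{cor}

\begin{proof}
We may assume that $x\in D_{w_n}$. Apply Lemma \ref{zeros} to the preimages of
$x$ under $N^{n-1}:P^1_w\to D_{w_n}$. The degree of this map gains a factor two
at step $j$ only if $v\in N^j(P^1_w)$, and then $w_{j+1}\cdots w_n$ is a
border of $w$.
\end{proof}

\subsection{Counting borders}

\begin{lem}\label{words}
Let $s$ be as in Theorem \ref{shrink}. Put $\kappa(n)=\kappa(s|n)$ and
$J=\{n;\ s_{n+1}\ne s_{n+2}\}$. Then $\sum_{n\in J}2^{-\kappa(n)}=\infty$.
\end{lem}

\begin{proof}
We first prove divergence over $J'=\{n;\ s_{n-1}\ne s_n\}$. If some prefix
occurs only finitely often in $s$, then $\kappa$ is bounded and this is clear.
So assume that every prefix occurs infinitely often.

Call $n$ a \emph{descendant} of $m$ if $s|m$ is a border of $s|n$, and a
\emph{child} of $m$ if it is the longest border. For a child,
$\kappa(n)=\kappa(m)+1$. We claim that every $m$ has at least two children.
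Suppose that $m+k$ is the only one. For any descendant $n$ of $m$, the word
$s|n$ then ends with $s|(m+k)$. So $n-k$ is $m$ or a descendant of $m$. By
induction, $s|(m+k)$ occurs in $s$ with shifts $0,k,2k,\dots,n-m-k$. Since $n$
can be arbitrarily large, $s$ has period $k$, a contradiction.

Thus each generation of descendants of $m$ contributes at least
$2^{-\kappa(m)}$. If $m\in J'$, all its descendants are in $J'$. So the sum
over $J'$ diverges.

For $n\in J'$, let $n'$ be the least element of $J$ with $n'\ge n$. The letters
$s_{n+1},\dots,s_{n'+1}$ are equal, so $n\mapsto n'$ is at most two-to-one. A
border of $s|n'$ either extends a border of $s|n$ or is a constant prefix of
$s$. There are finitely many constant prefixes, so $\kappa(n')-\kappa(n)$ is
bounded above.
\end{proof}

\subsection{Proof of Theorem \ref{shrink}}
Write $\PP_n=\PP_{s|n}$. Choose $n_0$ so that $s|n_0$ contains $10$, and put
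$L=\ov{\PP_{n_0}}$. Suppose that the continuum $K=\bigcap\ov{\PP_n}$ is not a
point. Then there is a strip of parallel lines, of width $\delta>0$, each of
which meets $K$.

Let $E$ be the union of the compact sets in Lemma \ref{compact}(2). Each point
of $E$ lies on the graph of a holomorphic function $\la\mapsto\chi_\la(z)$
that avoids $X_\la$. So $E$ is covered by finitely many tubes
$|z-x_i(\la)|<\eta_i$, where $x_i$ is holomorphic on $\Omega'$ and the disk
$|z-x_i(\la)|\le2\eta_i$ misses $X_\la$ for all $\la\in L$. Put
$\eta=\min\eta_i$. For $n\in J$ with $n\ge n_0$, let
$$W_{n,i}=\{\la\in\PP_n\setminus\PP_{n+2};\ |f_n-x_i|<2\eta_i\}.$$

Follow one of the lines from $K$ until it first leaves $\PP_n$. At the last
point in $\ov{\PP_{n+2}}$ we have $(\la,f_n(\la))\in E$, so $|f_n-x_i|<\eta_i$
for some $i$. At the end $f_n\in X$, so $|f_n-x_i|>2\eta_i$. Integrating over
the strip gives
$$\delta\eta\le\sum_i\iint_{W_{n,i}}|(f_n-x_i)'| .$$
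On the other hand, Corollary \ref{valence} applies to $x_i+\omega$ for each
constant $\omega$ with $|\omega|<2\eta_i$. By the area formula,
$$\iint_{W_{n,i}}|(f_n-x_i)'|^2\le4\pi\eta_i^2\,2^{\kappa(n)} .$$
The Cauchy--Schwarz inequality now gives
$${\rm area}(\PP_n\setminus\PP_{n+2})\ge C\,2^{-\kappa(n)},$$
with $C>0$ independent of $n$. The left sides add up to at most
$2\,{\rm area}(\Omega)$. This contradicts Lemma \ref{words}. \qed

\section{Boundary regularity of $\HH^\e$}\label{s5}

In this section we treat the two kinds of sequences that Theorem \ref{shrink}
leaves out, and deduce that $\partial\HH^\e$ is a Jordan curve.

For $\theta\in[0,1]$, the \emph{impression} $\mathcal I(\theta)$ is the set of
limit points of $\Psi_1^{-1}(re^{2\pi it})$ as $r\to1$ and $t\to\theta$ with
$t\in(0,1)$. It is a continuum in $\Omega\cup\{0,\la_*\}$ and contains no
hyperbolic parameter. We shall use several times that a sequence in a basin
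tends to the landing point of a ray if it goes out to the boundary at bounded
hyperbolic distance from that ray.

\subsection{Dyadic angles}

\begin{lem}\label{constant}
If $s$ is eventually constant, then $\bigcap_n\PP_{s|n}=\emptyset$.
\end{lem}

\begin{proof}
Suppose that $\la$ is in the intersection. Then $\la\in\Omega_0$, so all the
pieces $P^\e_u$ are defined.

{\it Case 1: $s=000\cdots$.} The critical orbit avoids $D_1$, so $N^k$ has an
inverse branch $g_k:D_1\to P^1_{0^k1}$. These branches tend to $\infty$ on
$\psi^1(S_1)$, hence locally uniformly on $D_1$ by Montel's theorem. Take a
path in $D_1$ from $\psi^1(\zeta)$ to $\psi^2(\bar\zeta)$, where
$\zeta\in S_1$. By Lemma \ref{bridge} each $0^k1$ is a bridge. So the image of
the path under $g_k$, prolonged by two equipotential arcs of bounded
hyperbolic length, joins $R^1(0)$ to $R^2(0)$ in $F_0\setminus R^3(0)$. These
paths shrink to $\infty$. This is impossible, because near $\infty$ the ray
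$R^3(0)$ separates $R^1(0)$ from $R^2(0)$ in $F_0$.

{\it Case 2: $s\ne000\cdots$.} Let $a$ be the eventual letter of $s$. Some
iterate $z$ of $v$ lies in all the pieces $P_n=P^1_{a^n}$. For large $n$, the
map $N:P_{n+1}\to P_n$ is conformal: if $a=1$ because $c\in F_0$, and if $a=0$
because $v\notin P_n$. Fix such an $n$ and let $g:P_n\to P_{n+1}\subset P_n$ be
the inverse. As in Case 1, $g^k\to\infty$ locally uniformly. Since
$g^k(N^k(z))=z$, the orbit of $z$ accumulates only on $\partial P_n$. It does
not accumulate in the basins of the roots, and $N^n$ maps the rest of
$\partial P_n$ to $\infty$. So the orbit converges to the repelling point
$\infty$ without reaching it, which is absurd.
\end{proof}

\subsection{Periodic angles}

\begin{lem}\label{periodic}
Let $\theta\in(0,1)$ have period $q$ under doubling. If
$\la_0\in\mathcal I(\theta)$ and $N_{\la_0}$ has no parabolic cycle, then
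$N_{\la_0}^q(v_{\la_0})=v_{\la_0}$.
\end{lem}

\begin{proof}
Let $s$ be the binary expansion of $\theta$. Then $\la_0$ lies in every
$\ov{\PP_{s|n}}$, hence in every $\PP_{s|n}$ by Lemma \ref{compact}. The ray
$R^1_{\la_0}(\theta)$ lands at a repelling fixed point $x$ of $N^q$. We show
that $v_{\la_0}=x$. Let $u_m$ be the word $s|m$ with its last letter changed,
and let $P'_m=P^1_{u_m}$. These pieces are pairwise disjoint, and
$N^q(P'_{m+q})=P'_m$.

\vspace{3pt}
{\bf Step 1.} {\it At $\la_0$, the pieces $P'_m$ shrink to $x$.}

Fix $m>q$. The word $u_m$ does not occur in $s$. By Lemma \ref{compact}(2),
the itinerary of each point in the closure of the orbit of $v$ is a shift of
$s$. So $\ov{P'_m}$ misses the closure of the post-critical set, and there are
inverse branches $g_j:P'_m\to P'_{m+jq}$ of $N^{jq}$. Let
$\phi:\ov\D\to\ov{P'_m}$ be the continuous extension of a Riemann map. Near any
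point of $\ov\D$, the map $g_j\circ\phi$ is $\phi$ followed by an inverse
branch on a fixed disk. Such branches omit the roots, so they form a normal
family. Hence the maps $g_j\circ\phi$ are equicontinuous on $\ov\D$. Their
limits are constant, since the $P'_{m+jq}$ are disjoint. Thus
${\rm diam}\,P'_m\to0$ as $m\to\infty$. Finally, $P'_m$ contains a point of
$B^1$ at bounded hyperbolic distance from $\psi^1(r_me^{2\pi i\theta})$.

\vspace{3pt}
{\bf Step 2.} {\it Perturbation.}

Let $U$ be a small disk about $x$ such that, for $\la$ near $\la_0$, the map
$N^q$ is injective on $U$ and $N^q(U)\supset U$. Put $T_m=S_{s|m}$. The set
$T_m\setminus T_{m+1}$ is covered by the closure of $S_{u_{m+1}}$ and by
$T_m\cap\ov\D_{r_{m+1}}$. The latter set has bounded hyperbolic diameter and
meets the radius of angle $\theta$. By Step 1 and the continuous motion of the
pieces, we can fix $m$ so that, for all $\la$ near $\la_0$, we have
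$\rho_1>r_{m+2q}$ and
\begin{equation}\label{trap}
\psi^1_\la\big((T_m\setminus T_{m+jq})\cap\D_{\rho_1}\big)\subset U
\end{equation}
with $j=2$.

Suppose that \eqref{trap} holds for some $j\ge2$. The connected set
$\psi^1_\la\big((T_{m+q}\setminus T_{m+(j+1)q})\cap\D_{\rho_1}\big)$ meets $U$
and is mapped into $U$ by $N^q$. Only one component of $N^{-q}(U)$ meets $U$,
and it lies in $U$. So \eqref{trap} holds for $j+1$. Therefore
$\psi^1_\la(T_m\cap\D_{\rho_1})\subset U$. In particular $v_\la\in U$ for all
$\la\in\Psi_1^{-1}(T_m)$ near $\la_0$. So $v_{\la_0}\in\ov U$, and $U$ is
arbitrarily small.
\end{proof}

\subsection{Proof of Theorem \ref{A}, part 1}
We first show that each $\mathcal I(\theta)$ is a point. If $\theta$ is neither
dyadic nor periodic, this follows from Theorem \ref{shrink}.

Let $\theta$ be dyadic and $\la\in\mathcal I(\theta)\cap\Omega$. Suppose that
the orbit of $v$ avoids $X$, and let $s$ be its itinerary. Each $\QQ_{s|n}$ is
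a neighborhood of $\la$, so $\Psi_1\in S_{s|n}$ at the nearby points of
$\HH^1$. Thus $s$ is an expansion of $\theta$ and $\la\in\bigcap\PP_{s|n}$,
contrary to Lemma \ref{constant}. So the orbit meets $X$, and it reaches
$\infty$ because $\la$ is not hyperbolic.

Together with Lemma \ref{periodic}, this shows that for dyadic or periodic
$\theta$, every map in $\mathcal I(\theta)\cap\Omega$ has a finite critical
orbit or a parabolic cycle. Such parameters solve one of countably many
nontrivial algebraic equations. So the continuum $\mathcal I(\theta)$ is
countable, hence a point.

Write $\mathcal I(\theta)=\{\nu(\theta)\}$. Then $\nu$ is continuous, with
$\nu(0)=0$ and $\nu(1)=\la_*$. Each $\theta\in(0,1)$ has an expansion
containing $10$, so $\nu(\theta)\in\Omega$ by Lemma \ref{compact}. By the same
lemma and Fact \ref{dyadic}, at $\la=\nu(\theta)$ we have
\begin{equation}\label{read}
\begin{cases}
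\text{the itinerary of $v$ is the expansion of $\theta$},
&\text{if $\theta$ is not dyadic},\\
v=z^1_\theta,&\text{if $\theta$ is dyadic}.
\end{cases}
\end{equation}
In the second case the orbit of $v$ reaches $\infty$, so it avoids $c$. Hence
in both cases $\la$ determines $\theta$, and $\nu$ is a simple arc.

The component $\HH^1$ is symmetric in the real axis and in the circle
$|\la-\frac12|=1$. So $\partial\HH^1$ consists of four copies of $\nu$, lying
in four disjoint copies of $\Omega$ and joining
$0,\la_*,-\frac32,-\la_*$ cyclically. It is a Jordan curve. Exchanging $b_2$
and $b_3$ exchanges its two halves between $0$ and $-\frac32$, and
$\mathcal G$ permutes the $\HH^\e$ transitively. \qed

\section{Boundaries of the other components}\label{s6}

We first find where $\HH^1$ and $\HH^2$ touch. This keeps the remaining
components away from $\partial\Omega$.

\subsection{Contact points}
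Put $\la_t=\nu(2t)$ for $t\in[0,\frac12]$. By Lemma \ref{param},
$\partial\HH^1\cap\partial\HH^2$ is the part of $\partial\HH^1$ on the
imaginary axis.

\begin{fact}\label{cut}
Let $\la\in\Omega_0$ and let $t\in(0,\frac12)$ be dyadic. If
$v=z^1_{2t}=z^2_{2t}$, then $t$ is the least dyadic element of $\Theta_\la$.
\end{fact}

\begin{proof}
For dyadic $\theta\in\Theta_\la\setminus\{1\}$, let $\gamma_\theta$ be the arc
$\ov{R^1(\theta)}\cup\ov{R^2(-\theta)}$. By Lemma \ref{lift}, a dyadic
$t'<\frac12$ is in $\Theta_\la$ exactly when $2t'\in\Theta_\la$ and $v$ is not
above $\gamma_{2t'}$. This holds for $t'=t$. If $t'<t$ and
$2t'\in\Theta_\la$, then $\gamma_{2t'}$ meets $\gamma_{2t}$ only at $b_1$ and
$b_2$ by Fact \ref{dyadic}, so $v$ is above it.
\end{proof}

\begin{pro}\label{contact}
For $t\in(0,\frac12)$, the point $\la_t$ is imaginary if and only if $t\in\Xi$.
\end{pro}

\begin{proof}
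Let $t$ be non-dyadic and let $s$ be the expansion of $2t$. Then $t\in\Xi$
exactly when every tail of $s$ that follows a $0$ is at least $s$. By Lemma
\ref{bridge}, this says that each $s|n$ is a bridge for one, or equivalently
for every, $\la\in\PP_{s|n}$.

Let $t\in\Xi$ be irrational. For large $n$, apply Lemma \ref{zeros} to the
single point $\psi^2_\la(\bar\zeta)$, where $\zeta\in S_{s|n}$ and
$|\zeta|<r_{n+1}$. It shows that $\PP_{s|n}$ meets $\HH^2$. By Theorem
\ref{shrink}, $\la_t\in\partial\HH^2$, so $\la_t$ is imaginary. The irrational
angles are dense in $\Xi$ by (d), so this holds for all $t\in\Xi$.

Conversely, let $\la_t$ be imaginary. Complex conjugation commutes with $N$,
fixes $v$, and exchanges $B^1$ with $B^2$. If $t$ is not dyadic, then $v$ lies
in both $P^1_{s|n}$ and $P^2_{s|n}$. So each $s|n$ is a bridge and $t\in\Xi$.
If $t$ is dyadic, then Fact \ref{cut} applies by \eqref{read}. Since
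$\Theta_{\la_t}$ is invariant under doubling, $t\in\Xi$.
\end{proof}

The simple arc $\nu$ runs from $0$ to $\la_*$ in the closed left half of
$\Omega$, so it meets the imaginary axis in increasing order. For each gap
$(\beta,\alpha)$ of $\Xi$, the arc $\{\la_t;\ \beta\le t\le\alpha\}$ and its
mirror image bound a closed disk $\mathcal D_\alpha\subset\Omega$. Since
$\Omega_0$ is the region between $\nu$ and its mirror image,
\begin{equation}\label{necklace}
\Omega_0\cup\{\la_*\}=\{\la_t;\ t\in\Xi\}\cup\bigcup_\alpha\mathcal D_\alpha .
\end{equation}

\subsection{Proof of Theorem \ref{A}, part 2}
By \eqref{necklace}, a hyperbolic component of $\mathcal M_3$ other than $\HH$
is represented by a component $\UU$ in some $\mathcal D_\alpha$. So
$\UU\Subset\Omega$, and $\ov\UU$ embeds in $\mathcal M_3$.

\vspace{3pt}
{\it Case 1: there is a fourth attracting cycle.} Its multiplier is a proper
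map $\UU\to\D$. The usual surgery that changes the multiplier \cite{DH}
provides local inverses, so this map is conformal. Its inverse is a bounded
algebraic function, and therefore extends continuously to $\ov\D$. By (c), a
boundary map has only one neutral cycle. So the extension is injective.

\vspace{3pt}
{\it Case 2: $N^k(v)\in B^\e$ on $\UU$, with $k\ge1$ minimal.} The map
$\Psi=(\psi^\e_\la)^{-1}(N^k(v))$ is proper from $\UU$ to $\D$. To move $\Psi$
to any nearby value, compose $N$ with a quasiconformal homeomorphism that
moves $v$ and is supported in its Fatou component. An orbit passes through
that component at most once, so the new map is quasiconformally conjugate to a
Newton map. This gives continuous local inverses, so $\Psi$ is conformal.

By part 1, the set $\Lambda=(\mathcal X\cap\C)\setminus\ov{\HH^\e}$ is
connected. Over it, $\psi^\e_\la$ defines a holomorphic motion of $B^\e_\la$.
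Now $\Lambda$ contains one of the centers $\pm\frac12$. There $N$ is conjugate
to a hyperbolic polynomial and $B^\e$ to a bounded Fatou component, which is a
Jordan domain. By (b), $\psi^\e_\la(\zeta)$ extends continuously to
$\Lambda\times\ov\D$, injectively in $\zeta$ and holomorphically in $\la$.

Let $\la$ belong to the cluster set of $\Psi^{-1}$ at $e^{2\pi it}$. If
$\la\notin\Lambda$, then $\e\ne3$, and by symmetry we take $\e=1$. There are
three possibilities.

(1) $\la\in\Lambda$. Then $N^k(v)=\psi^\e_\la(e^{2\pi it})$. This equation
fails on $\UU$, so it has countably many solutions in $\Lambda$.

(2) $\la=\nu(\theta)$ with $\theta$ not dyadic. Any finite part of the
itinerary of $v$ is constant near $\la$, so $t=2^k\theta\bmod1$ by
\eqref{read}.

(3) $\la=\nu(\theta)$ with $\theta$ dyadic.

So the cluster set is a countable continuum, hence a point, and $\Psi^{-1}$
extends continuously to $\ov\D$. It remains to see that $\la$ determines $t$.
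This is clear in (1) and (2). In (3), the orbit of $v$ reaches $\infty$ and
avoids $c$. Apply Fact \ref{sides} along $\Psi^{-1}(re^{2\pi it})$ as $r\to1$.
It shows that the digits of $t$ are eventually constant, so $t$ is dyadic. By
Fact \ref{dyadic}, $N^k(v)=z^1_t(\la)$, and this determines $t$. \qed

\section{Proof of Theorem \ref{B}}\label{s7}

It remains to compute $\h$ on the set \eqref{necklace}.

At $\la_*$ we have $N(z)=(2z^3+1)/3z^2$. The half-line from $0$ through $b_\e$
consists of $R^\e(\frac12)$, $b_\e$ and $R^\e(0)$. So
$\frac12\in\Theta_{\la_*}$. For $0<t<\frac12$, these half-lines separate
$R^1(t)$ from $R^2(-t)$. If the two rays landed together, it would be at $0$
or $\infty$, and $R^1(2t)$ would land at $\infty$. But a ray that lands at
$\infty$ together with the fixed ray $R^1(0)$ is itself fixed. Hence
$\h(\la_*)=\frac12$.

Now let $\beta$ be the left end of a gap of $\Xi$. The set
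$\Omega_0\setminus\{\la_\beta\}$ has two components, a lower one and an upper
one. By (e),
$$\mathcal A_\beta:=\{\la\in\Omega_0;\ \h(\la)\le\beta\}
=\{\la\in\Omega_0;\ z^1_\beta(\la)=z^2_\beta(\la)\}.$$

\begin{lem}
$\mathcal A_\beta$ is the lower component together with $\la_\beta$.
\end{lem}

\begin{proof}
By Fact \ref{dyadic}, $\mathcal A_\beta$ is closed in $\Omega_0$. We show that
$\mathcal A_\beta\setminus\{\la_\beta\}$ is open in $\Omega_0$. Let
$\la\in\mathcal A_\beta$. If the orbit of $z^1_\beta$ avoids $c$, this point is
a simple solution of an equation $N^j(z)=\infty$. The continuous solutions
$z^1_\beta$ and $z^2_\beta$ then agree near $\la$.

Otherwise $c=z^1_t=z^2_t$ for some $t=2^j\beta\bmod1$, and $t<\frac12$ because
$c\in F_0$. Fact \ref{cut} gives $t\le\beta$, while $\beta\in\Xi$ gives
$t\ge\beta$. So $v=z^1_{2\beta}$. The point $\la$ is not interior to
$\Omega\setminus\HH^1$. If it were, the zero-free functions
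$v-\psi^1(re^{4\pi i\beta})$ would converge near $\la$, as $r\to1$, to a
function with an isolated zero, contrary to Hurwitz's theorem. So $\la$ lies
on $\nu$, and $\la=\la_\beta$ by \eqref{read}.

Thus each of the two components is contained in $\mathcal A_\beta$ or disjoint
from it. For any left end $\beta'$, Fact \ref{cut} shows that
$\la_{\beta'}\in\mathcal A_{\beta'}$, and that
$\la_{\beta'}\notin\mathcal A_\beta$ if $\beta<\beta'$. Since
$\mathcal A_{\beta'}\subset\mathcal A_\beta$ for $\beta'<\beta$, and there are
left ends on both sides of $\beta$, the lemma follows.
\end{proof}

Any two elements $t<t'$ of $\Xi$ satisfy $t\le\beta<t'$ for some left end
$\beta$. So the lemma determines $\h$:
$$\h(\la_t)=t\ \text{ for }t\in\Xi,\qquad
\h=\alpha\ \text{ on }\mathcal D_\alpha\setminus\{\la_\beta\}
\ \text{ for each gap }(\beta,\alpha).$$
By (d) and \eqref{necklace}, $\h$ is onto and has the stated fibers.

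At a point $\la_\beta$ the map jumps from $\beta$ to $\alpha$. Every other
point has neighborhoods, cut out by contact points, on which $\h$ varies as
little as we wish. Indeed, a right end $\alpha$ is approached from above in
$\Xi$, and $\h\ge\alpha$ above $\la_\beta$. The value $\frac12$ is maximal and
is approached from below. Any remaining value is approached from both sides.
So the points $\la_\beta$ are the only discontinuities. \qed

\end{document}
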